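\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,vmargin=2.9cm,hmargin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\p{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\nn{\mathbf n}
\newcommand\ee{\mathbf e}
\newcommand\e{\varepsilon}
\newcommand\dd{{\,\rm d}}
\newcommand\id{{\rm id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title[Blow-up for compressible Euler with transport noise]
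{Finite-time blow-up for the compressible Euler equations with transport noise in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no smooth divergence-free transport noise prevents singularity formation in the compressible Euler equations on $\T^d$, $d\ge2$. This holds for pure transport noise and for Lie transport noise, with or without variable entropy. The main tool is a localized blow-up criterion which is stable under perturbations of the data and under perturbations of the coefficients that are rough in time.\\
If the noise fields generate a dense Lie algebra, we determine all smooth data with almost surely global solutions: they are the uniform flows at constant pressure (at rest, for Lie transport). Every other datum blows up with positive probability in arbitrarily short time. For homogeneous Lie transport noise with correlation length $\ell$ and amplitude $\sqrt\ell$, the lifespan of every flow that is not initially at rest is $o(\ell)$ in probability as $\ell\to0$.
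\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $\gamma>1$ and $\kappa\in\{0,1\}$. On the torus $\T^d=(\R/2\pi\Z)^d$ we study the Euler system for an ideal gas with density $\rho>0$, velocity $u$, normalized entropy $s$ and pressure $p=\rho^\gamma e^{\gamma s}$,
\begin{equation}\label{Euler}
\left\{\begin{aligned}
&\dd\rho+\Div(\rho u)\dd t+\sum_{k}\xi_k\cdot\nabla\rho\circ\dd W_k=0,\\
&\dd u+\big(u\cdot\nabla u+\rho^{-1}\nabla p\big)\dd t+\sum_{k}\big(\xi_k\cdot\nabla u+\kappa(D\xi_k)^Tu\big)\circ\dd W_k=0,\\
&\dd s+u\cdot\nabla s\dd t+\sum_{k}\xi_k\cdot\nabla s\circ\dd W_k=0.
\end{aligned}\right.
\end{equation}
Here the $\xi_k$ are finitely or countably many smooth divergence-free vector fields, and the $W_k$ are independent Brownian motions. The case $\kappa=0$ is pure transport noise. The case $\kappa=1$ is Holm's stochastic advection by Lie transport \cite{Holm}. Constant $s$ gives the isentropic system, and for $\gamma=2$ the shallow water equations.

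Without noise, smooth solutions can break down in finite time. This is Sideris' theorem \cite{Sideris}, and the formation of shocks has since been described in detail, see \cite{CM,LS,BSV}. Constant fields $\xi_k$ only translate the solution, so these results carry over to them. Non-constant fields can change the picture. Suitable transport noise delays or suppresses blow-up with high probability in the Navier--Stokes equations and in other parabolic problems \cite{FL,FGL,Agresti}, and a pseudo-transport noise delays it in the incompressible Euler equations \cite{JR}. This raises the question whether transport noise can remove the singularities of gas dynamics.

To our knowledge, this question has been open for space-dependent noise in all dimensions $d\ge2$. Measure-valued solutions of the isentropic system with transport noise are constructed in \cite{BBM}, and local smooth solutions for other kinds of noise in \cite{BM,KTW}. The closest blow-up results concern scalar equations in one dimension: the Burgers equation \cite{ABT}, the Camassa--Holm equation \cite{CH} and the C\'ordoba--C\'ordoba--Fontelos equation \cite{AGMT}. They follow a slope along a single curve, and we know of no such reduction for \eqref{Euler}.

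The deterministic methods meet two difficulties. First, composition with the flow of the noise produces a hyperbolic system whose principal coefficients are only H\"older continuous in time, whereas the geometric approach differentiates the acoustic metric. Second, Sideris' argument needs data that are exactly constant outside a compact set, and it rests on a quadratic form that is only semidefinite. Neither property survives a small perturbation. This paper has two goals.

\begin{enumerate}
\item In Section \ref{sec:framework} we prove a blow-up criterion that is local in space and stable (Theorem \ref{thm:main}). It applies whenever the datum, magnified near one point, is close to a compressive plane wave. We use Sideris' combination of convexity and finite propagation speed, with an exponential weight as in \cite{LDZ}. The weight is cut off only where the solution can be controlled by energy estimates in sound cones. A suitable conserved density makes a sign condition on the entropy unnecessary.

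\item In Section \ref{sec:applications} we draw three consequences.
\begin{itemize}
\item For every smooth noise, an open set of data blows up with probability as close to one as desired (Theorem \ref{thm:any}).
\item For non-degenerate noise, \emph{every} datum other than the obvious equilibria blows up with positive probability in arbitrarily short time (Theorem \ref{thm:all}).
\item For $\kappa=1$, a weak small-scale noise makes every flow that is not initially at rest blow up almost immediately, with probability tending to one (Theorem \ref{thm:small}).
\end{itemize}
The strategy for the second statement, which is to let the noise steer the solution into an open set of exploding data, is that of de Bouard and Debussche \cite{dBD} for the nonlinear Schr\"odinger equation.
\end{enumerate}

\section{A local blow-up framework for the stochastic Euler system}\label{sec:framework}

\subsection{Notations and definitions}

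We work on a filtered probability space satisfying the usual conditions. Functions on a torus are viewed as periodic functions on $\R^d$. In this section the period is arbitrary. We fix an integer $m>d/2+1$, and all constants may depend on $d$, $\gamma$ and $m$.

Our unknown is $U=(r,u,s)\in\R^{d+2}$, where
$$\rho=e^{r-s},\qquad p=e^{\gamma r},\qquad c=\sqrt{\gamma p/\rho}.$$
For $\nu\in\R^d$ and a vector field $X$, set
$$A(U,\nu)=(u\cdot\nu)I+\begin{pmatrix}0&\nu^T&0\\c^2\nu&0&0\\0&0&0\end{pmatrix},\qquad
S(U)=\diag(c^2,I,1),\qquad M_X=-\kappa\diag\big(0,(DX)^T,0\big).$$
The matrix $S(U)A(U,\nu)$ is symmetric, and $A(U,\nu)$ has the eigenvalues $u\cdot\nu$ and $u\cdot\nu\pm c|\nu|$. With $\mathcal L_k=\xi_k\cdot\nabla-M_{\xi_k}$, the It\^o form of \eqref{Euler} is
\begin{equation}\label{Ito}
\dd U+\sum_jA(U,e_j)\partial_jU\dd t=\frac12\sum_k\mathcal L_k^2U\dd t-\sum_k\mathcal L_kU\dd W_k,\qquad U(0)=U_0=(r_0,u_0,s_0).
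\end{equation}

\begin{Definition}[Maximal solutions]
A maximal solution is a pair $(U,\tau)$, where $\tau>0$ is a stopping time and $U$ is an adapted, spatially periodic process with paths in $C([0,\tau);C^\infty)$, such that \eqref{Ito} holds on $[0,\tau)$ and
$$\limsup_{t\uparrow\tau}\|U(t)\|_{W^{1,\infty}}=\infty\quad\text{a.s. on }\{\tau<\infty\}.$$
\end{Definition}

Stochastic computations on $[0,\tau)$ are made up to the first time at which a high $C^n$ norm of $U$ reaches a given level. No bound depends on this level, and we send it to infinity without further mention.

Given a state $V_*=(r_*,u_*,s_*)$ and a unit vector $\nn$, we write $y=y_1\nn+y'$ with $y'\perp\nn$, and we define
\begin{equation}\label{w}
w(U)=\rho\Big((u-u_*)\cdot\nn+c_*+2c_*\tanh\frac{s-s_*}2\Big)-c_*\rho_*.
\end{equation}
A star always denotes evaluation at $V_*$.

\begin{Definition}[Compressive waves]\label{def:wave}
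A bounded smooth map $P:\R\to\R^{d+2}$ is a compressive wave for $(V_*,\nn)$ if
$$P=V_*\ \text{ on }[0,\infty)\qquad\text{and}\qquad \iota:=\int_\R w(P(z))e^z\dd z>0.$$
A smooth map $V^\circ:\R^d\to\R^{d+2}$ is a $(K,R,\eta)$-extension of $P$ if
\begin{enumerate}
\item $|V^\circ|\le K$, $V^\circ=V_*$ on $\{y_1\ge0\}$, and $V^\circ(y)=P(y_1)$ on $\{|y'|\le R\}$;
\item for some $L\ge1$, we have $|\partial^\alpha V^\circ|\le\eta$ for $1\le|\alpha|\le m$ outside the cylinder
$$\mathcal C=\{-L\le y_1\le0,\ |y'|\le R+1\}.$$
\end{enumerate}
\end{Definition}

\subsection{Assumptions and main results}

\begin{Assumption}\label{A}
The fields $\xi_k$ are smooth and divergence-free, they have a common period, and $\Xi_n:=\sum_k\|\xi_k\|_{C^n}^2<\infty$ for every $n$.
\end{Assumption}

We say that a constant depends on $\Xi$ if it depends on the noise only through upper bounds for the numbers $\Xi_n$. In particular, it does not depend on the period.

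\begin{Theorem}\label{thm:main}
Let Assumption \ref{A} hold.
\begin{enumerate}[label={\bf(\roman*)}]
\item\label{local} Every smooth periodic deterministic $U_0$ gives rise to a unique maximal solution.
\item\label{blow} For every compressive wave $P$ and every $K\ge\sup|P|$ there are $T,R\ge1$ and $\eta\in(0,1)$ with the following property. For each $(K,R,\eta)$-extension $V^\circ$ there are a closed ball $\B$ centered at $0$ and a constant $C_*=C_*(P,K,V^\circ,\Xi)$ such that, if $x_*\in\R^d$, $\delta>0$ and $(U,\tau)$ is a maximal solution with possibly random datum satisfying
\begin{equation}\label{close}
\|s_0\|_{L^\infty}\le K,\qquad \|U_0(x_*+\delta\,\cdot)-V^\circ\|_{C^m(\B)}\le\eta\qquad\text{a.s.},
\end{equation}
then
$$\p(\tau>\delta T)\le C_*\delta^{1/4}.$$
\end{enumerate}
\end{Theorem}

\begin{Remark}
Part \ref{local} follows standard lines and is included to give $\tau$ its meaning. In part \ref{blow}, nothing but a bound on the entropy is assumed outside the small ball $x_*+\delta\B$. Inside the ball, the datum need not be constant anywhere. Both facts are needed in Section \ref{sec:applications}, where the datum is produced by the noise.
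\end{Remark}

\subsection{Proof of \ref{local} in Theorem \ref{thm:main}}

\subsubsection{The flow transformation}
Let $\phi_t$ solve $\dd\phi_t=\sum_k\xi_k(\phi_t)\circ\dd W_k$ with $\phi_0=\id$. It is a continuous flow of smooth volume-preserving diffeomorphisms \cite[Chapter 4]{Kunita}. As in, e.g., \cite{BFHM}, we pass to $V(t)=U(t)\circ\phi_t$. By the It\^o--Wentzell formula, \eqref{Ito} is equivalent to
\begin{equation}\label{V}
\dd V+\sum_jB_j\partial_jV\dd t=Z_0V\dd t+\sum_kZ_kV\dd W_k,\qquad V(0)=U_0,
\end{equation}
where $b=(D\phi_t)^{-1}$ and
$$B_j=A(V,b^Te_j),\qquad Z_k=M_{\xi_k}\circ\phi_t,\qquad Z_0=\frac12\sum_k\big(M_{\xi_k}^2+\xi_k\cdot\nabla M_{\xi_k}\big)\circ\phi_t.$$
We shall use three features of \eqref{V}. The right-hand side acts on the velocity only, so $r$, $s$ and $S(V)$ are $C^1$ in time. The entropy is transported, so $\|s\|_{L^\infty}$ is conserved. Finally, by the Piola identity the components of $\nabla^b:=b^T\nabla$ are divergence-free derivations, so they can be integrated by parts like $\nabla$.

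\subsubsection{Approximation scheme and convergence}
We combine a cut-off in $W^{1,\infty}$ with mollification, as in \cite{ART,BM}. The symmetrizer is placed as in the deterministic theory \cite[Chapter 16]{Taylor}.

Fix $n\ge m$, and stop when $t+\|\phi_t-\id\|_{C^{n+3}}$ reaches a given level. Up to this time $b$, $Z_0$ and $(Z_k)\in\ell^2$ are bounded in $C^{n+2}$. Let $N>\|U_0\|_{W^{1,\infty}}$, and let $\beta_N$ be a smooth function with values in $[0,1]$ that equals $1$ on $[0,N]$ and $0$ on $[2N,\infty)$. With a Friedrichs mollifier $J_\e$ and $J_0=I$, set
$$F_\e(V)=-S(V)^{-1}J_\e\sum_jS(V)B_j\partial_jJ_\e V.$$
For $\e>0$, the problem
\begin{equation}\label{approx}
\dd V_\e=\beta_N\big(\|V_\e\|_{W^{1,\infty}}\big)F_\e(V_\e)\dd t+Z_0V_\e\dd t+\sum_kZ_kV_\e\dd W_k,\qquad V_\e(0)=U_0,
\end{equation}
is an SDE in $H^{n+2}$ with locally Lipschitz coefficients. The components $r_\e,s_\e$ change only while $\|V_\e\|_{W^{1,\infty}}\le2N$. Hence $S(V_\e)$, its inverse and its time derivative are bounded uniformly in $\e$.

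Put $(Y,Y')_{V,l}=\sum_{|\alpha|\le l}\int S(V)\partial^\alpha Y\cdot\partial^\alpha Y'$. If $\|V\|_{W^{1,\infty}}\le2N$ and $|\alpha|\le n+2$, the Moser commutator estimates give
$$\Big\|S\partial^\alpha F_\e(V)+J_\e\sum_jSB_j\partial_j\partial^\alpha J_\e V\Big\|_{L^2}\le C\big(1+\|V\|_{H^{n+2}}\big).$$
As $SB_j$ is symmetric, integration by parts yields $(F_\e(V),V)_{V,n+2}\le C(1+\|V\|_{H^{n+2}}^2)$. It\^o's formula for $(V_\e,V_\e)_{V_\e,n+2}$, the Burkholder--Davis--Gundy (BDG) inequality and Gr\"onwall's lemma now bound $\E\sup_t\|V_\e\|_{H^{n+2}}^2$ uniformly in $\e$.

On bounded subsets of $H^{n+2}$ we have $\|F_\e(V)-F_0(V)\|_{H^n}\le C\e$. On such sets the same integration by parts gives
$$(F_0(V)-F_0(V'),V-V')_{V,n}\le C\|V-V'\|_{H^n}^2.$$
The cut-off is Lipschitz on $H^n$. If we stop when $\|V_\e\|_{H^{n+2}}+\|V_{\e'}\|_{H^{n+2}}$ becomes large, we therefore obtain $\E\sup_t\|V_\e-V_{\e'}\|_{H^n}^2\le C(\e+\e')^2$. By the uniform bound, $V_\e$ converges in probability in $C_tH^n$.

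Since $n$ and the stopping level are arbitrary, the limit is a global smooth solution of \eqref{approx} with $\e=0$. The same difference estimate gives uniqueness, also without cut-off. The solutions for different $N$ thus agree up to the time $\tau_N$ at which $\|V\|_{W^{1,\infty}}$ reaches $N$. Setting $\tau=\lim_N\tau_N$ and $U=V\circ\phi^{-1}$ proves \ref{local}.\qed

\subsection{Proof of \ref{blow} in Theorem \ref{thm:main}}

\subsubsection{A convex flux}
Write $v=u-u_*$, $v_1=v\cdot\nn$ and $\widetilde w=w+c_*\rho_*$. For the deterministic equations, in the frame moving with velocity $u_*$, the density $w$ is conserved with flux $\widetilde wv+(p-p_*)\nn$. Its flux through a plane moving with speed $c_*$ in the direction $\nn$ is
$$\D:=\widetilde wv_1+p-p_*-c_*w.$$

\begin{Lemma}\label{lem:convex}
Let $|V_*|\le K$ and $\mu=2\gamma/(\gamma+1)\in(1,2)$. There is $a_0=a_0(K)>0$ such that the even convex function $G(z)=a_0\big((1+z^2)^{\mu/2}-1\big)$ satisfies $\D\ge G(w)$ at every state with $|s|\le K$.
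\end{Lemma}

\begin{proof}
Let $q=e^r$ and $\zeta=\tanh\frac{s-s_*}2$, so that $(1+\zeta)^2=e^{s-s_*}(1-\zeta^2)$. Then
$$\widetilde w\,(v_1-c_*)=\rho(v_1+c_*\zeta)^2-c_*^2\rho(1+\zeta)^2=\rho(v_1+c_*\zeta)^2-\gamma q_*^{\gamma-1}q\,(1-\zeta^2).$$
Since $c_*^2\rho_*=\gamma q_*^\gamma$, it follows that
$$\D=\rho(v_1+c_*\zeta)^2+\gamma q_*^{\gamma-1}q\zeta^2+\big[q^\gamma-q_*^\gamma-\gamma q_*^{\gamma-1}(q-q_*)\big].$$
All three terms are nonnegative. For $|s|\le K$, the quantities $\rho$ and $q$ are comparable, and $|\rho-\rho_*|\le C(|q-q_*|+q|\zeta|)$. Hence
$$|w|=\big|\rho(v_1+c_*\zeta)+c_*\rho\zeta+c_*(\rho-\rho_*)\big|\le C\big(\sqrt{q\D}+|q-q_*|\big).$$
If $q\le2q_*$, then $|q-q_*|^2\le C\D$, so $|w|^2\le C\D$. If $q>2q_*$, then $q^\gamma\le C\D$ and $\D\ge1/C$, so $|w|^\mu\le C\D$. We conclude by $(1+z^2)^{\mu/2}-1\le\min(z^2,|z|^\mu)$.
\end{proof}

\subsubsection{Energy estimates in cones}

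\begin{Lemma}\label{lem:cone}
Let $n\ge m$ and $\e\in(0,1]$. Let $\Omega_t=B(y_0,R_0-\lambda t)$, $0\le t\le T$, be balls with radii in $[\frac14,C_0]$. Suppose that, up to a stopping time $\sigma\le T$, a spatially smooth process $Y$ satisfies
$$\dd Y+\sum_jB_j\partial_jY\dd t=f\dd t+\sum_kg_k\dd W_k.$$
Let $S$ be an adapted symmetric matrix field of class $C^1$ in $(t,y)$ such that each $SB_j$ is symmetric. Writing $\|\cdot\|_t=\|\cdot\|_{H^n(\Omega_t)}$, assume for $t\le\sigma$ that
\begin{gather*}
C_0^{-1}\le S\le C_0,\qquad|\partial_tS|+|\nabla S|\le C_0\quad\text{on }\Omega_t,\\
\|B_j\|_t\le C_0,\qquad\|Y\|_t\le1,\qquad\|f\|_t\le C_0\|Y\|_t+\e,\qquad\sum_k\|g_k\|_t^2\le\e^2.
\end{gather*}
Assume also that on $\partial\Omega_t$ the eigenvalues of $\sum_j\nu_jB_j$, $|\nu|=1$, lie in $[-\lambda,\lambda]$. Then
$$\sup_{t\le\sigma}\|Y(t)\|_t^2\le C_1\big(\|Y(0)\|_0^2+\mathcal N\big),\qquad\mathcal N\ge0,\quad\E\mathcal N\le\e,$$
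where $C_1\ge1$ depends only on $n$, $C_0$ and an upper bound for $T$.
\end{Lemma}

\begin{proof}
Apply It\^o's formula to $S\partial^\alpha Y\cdot\partial^\alpha Y$, sum over $|\alpha|\le n$ and integrate over $\Omega_t$. Call the result $E(t)$. Since $n>d/2+1$, we have
$$\|[\partial^\alpha,B_j]\partial_jY\|_{L^2(\Omega_t)}\le C\|Y\|_t\qquad\text{and}\qquad|\partial_j(SB_j)|\le C.$$
The motion of the boundary and the integration by parts together contribute
$$-\sum_\alpha\int_{\partial\Omega_t}S\Big(\lambda+\sum_j\nu_jB_j\Big)\partial^\alpha Y\cdot\partial^\alpha Y\le0.$$
Thus $E(t)\le E(0)+C\int_0^t(E+\e^2)\dd t'+M_t$, where $M$ is a martingale with $\langle M\rangle_\sigma\le C\e^2$. Gr\"onwall's lemma, applied pathwise, and the bound $\E\sup|M|\le C\e$ finish the proof.
\end{proof}

\subsubsection{Rescaling and the exterior region}
With $G$ from Lemma \ref{lem:convex}, set
\begin{equation}\label{T}
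T=1+\int_{\iota/2}^\infty\frac{2\dd z}{G(z/16)},\qquad\Lambda=1+\max_{|U|\le K}\big(|u-u_*|+c\big).
\end{equation}
The integral is finite because $\mu>1$. We shall choose a small $\eta_1\in(0,1)$, a large $R$ and a small $\eta\le\eta_1$, in this order and depending only on $P$ and $K$.

Let $V^\circ$ be a $(K,R,\eta)$-extension. Put $R'=R+\Lambda T+2$, take $L'\ge L+2\Lambda T+1$ large, and define
$$\psi(t,y)=e^{z}\chi_1(z)\chi_2(y'),\qquad z=y_1-c_*t.$$
Here $\chi_1,\chi_2$ are smooth, take values in $[0,1]$ and have gradients bounded by $2$. The function $\chi_1$ equals $1$ on $[-L',1]$, vanishes outside $[-L'-1,2]$ and is nondecreasing on $(-\infty,0]$. The function $\chi_2$ equals $1$ for $|y'|\le R'$ and vanishes for $|y'|\ge R'+1$. Let $\B_1$ be a closed ball centered at $0$ that contains the supports of $\psi(t)$, $t\le T$, and the $(\Lambda T+1)$-neighborhood of $\mathcal C$. We set $\B=3\B_1$.

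It suffices to treat small $\delta$. From now on, $V$ denotes the rescaled process
$$V(t,y)=(U\circ\phi)\big(\delta t,\,x_*+\delta(y+tu_*)\big),\qquad t<\tau':=\tau/\delta.$$
The coefficients $b,Z_0,Z_k$ are evaluated at the same point, and $W_k(t)$ stands for $\delta^{-1/2}W_k(\delta t)$. Then \eqref{V} becomes
\begin{equation}\label{Vdelta}
\dd V+\sum_j(B_j-u_*^j)\partial_jV\dd t=\delta Z_0V\dd t+\sqrt\delta\sum_kZ_kV\dd W_k=:(0,\dd\mathcal M,0).
\end{equation}
Let $\sigma_0$ be the first time at which $\|\phi_{\delta t}-\id\|_{C^{m+1}(B(x_*,1))}\ge\delta^{1/4}$. Lemma \ref{lem:flow} gives $\p(\sigma_0\le T)\le C\delta^{1/4}$. Up to $\sigma_0\wedge T$ we have $\|b-I\|_{C^m(\B)}\le C\delta^{1/4}$, and $Z_0$, $(Z_k)$ are bounded in $C^m(\B)$.

Consider the compact set
$$\Gamma=\big\{(t,y)\in[0,T]\times2\B_1:\ y_1\ge c_*t+1\ \text{ or }\ {\rm dist}(y,\mathcal C)\ge\Lambda T+1\big\}.$$

\begin{Lemma}\label{lem:exterior}
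Let $\eta$ be small in terms of $K$, $T$ and $\eta_1$. Then, outside an event of probability $C\delta^{1/4}$, we have $|V(t,y)-V^\circ(y)|\le\eta_1$ for all $(t,y)\in\Gamma$ with $t<\tau'$.
\end{Lemma}

\begin{proof}
Fix $(t_1,y_0)\in\Gamma$. Put $\bar V=V^\circ(y_0)$, $\lambda'=1/(2T+1)$ and $\lambda=|\bar u-u_*|+c(\bar V)+\lambda'\le\Lambda$. Consider the balls
$$\Omega_t=B\big(y_0,\lambda(t_1-t)+\tfrac12\big),\qquad0\le t\le\min\big(T,t_1+\tfrac1{4\Lambda}\big).$$
They form a neighborhood of $(t_1,y_0)$ in $[0,T]\times\R^d$, and $\Omega_0\subset\B$.

The base $\Omega_0$ does not meet $\mathcal C$. This is clear if ${\rm dist}(y_0,\mathcal C)\ge\Lambda T+1$. Otherwise $y_0\cdot\nn\ge c_*t_1+1$. Then $\bar V=V_*$ and $\lambda t_1+\frac12<c_*t_1+1$, so that $\Omega_0\subset\{y_1>0\}$. By Definition \ref{def:wave} and \eqref{close}, the difference $Y=V-\bar V$ therefore satisfies
$$\|Y(0)\|_{H^m(\Omega_0)}+\|V^\circ-\bar V\|_{L^\infty(\Omega_0)}\le C_2(K,T)\,\eta.$$

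By Sobolev embedding there is $\eta'=\eta'(K,T,\eta_1)\le1$ such that $\|Y\|_{H^m(\Omega_t)}\le\eta'$ implies
$$|Y|\le\eta_1/2\qquad\text{and}\qquad|u-u_*|+c\le\lambda-\lambda'/2\quad\text{on }\Omega_t.$$
Stop at $\sigma_0$, or when $\|Y\|_{H^m(\Omega_t)}$ reaches $\eta'$. For small $\delta$, the eigenvalues of $\sum_j\nu_j(B_j-u_*^j)$ lie in $[-\lambda,\lambda]$. The equations for $r$ and $s$ bound $\partial_tS(V)$. Hence Lemma \ref{lem:cone} applies to \eqref{Vdelta} with $n=m$, $C_0=C_0(K,T)$ and $\e=C\sqrt\delta$.

Choose $\eta$ so that $C_1C_2^2\eta^2\le\eta'^2/2$ and $C_2\eta\le\eta_1/2$. The level $\eta'$ is then reached before $\sigma_0$ with probability at most $C\sqrt\delta$. As long as it is not reached, $|V-V^\circ|\le\eta_1$ in the cone. Finitely many cones, chosen independently of $\delta$, cover $\Gamma$.
\end{proof}

Let $\sigma$ be the minimum of $T$, $\sigma_0$, $\tau'$ and the first time at which $|V-V^\circ|>\eta_1$ somewhere on $\Gamma$. We have shown that
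\begin{equation}\label{sigma}
\p(\tau'>T,\ \sigma<T)\le C\delta^{1/4}.
\end{equation}

\subsubsection{Concluding the proof of \ref{blow} in Theorem \ref{thm:main}}

\textit{Step 1: Local energy.} Outside $\Gamma$ we have no pointwise control of $V$, and we use the physical energy instead. Let $\chi_0$ be a smooth nonnegative cut-off that equals $1$ on $\B_1$ and is supported in $2\B_1$. Put
$$\mathfrak e=\rho+\tfrac12\rho|u|^2+\frac p{\gamma-1},\qquad\mathcal E(t)=\int\chi_0(1+\mathfrak e)\dd y.$$
Identifying $Z_k$ with its velocity block, we obtain from \eqref{Vdelta}
$$\dd\mathfrak e+\big[\nabla^b\cdot((\mathfrak e+p)u)-u_*\cdot\nabla\mathfrak e\big]\dd t=\rho u\cdot\dd\mathcal M+\frac\delta2\sum_k\rho|Z_ku|^2\dd t.$$
Since $[0,T]\times{\rm supp}\nabla\chi_0\subset\Gamma$, the flux terms contribute a bounded drift to $\mathcal E$ before $\sigma$. Thus $\dd\mathcal E\le C\mathcal E\dd t+\dd M$ with $\dd\langle M\rangle\le C\mathcal E^2\dd t$. As $\mathcal E(0)\le C$, It\^o's formula for $\mathcal E^2$ and Gr\"onwall's lemma give
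\begin{equation}\label{energy}
\E\int_0^\sigma\mathcal E^2\dd t\le C,
\end{equation}
with $C$ independent of $\delta$.

\textit{Step 2: The weighted functional.} By \eqref{Vdelta},
$$\dd\widetilde w+\big[\nabla^b\cdot\big(\widetilde wu+(p-p_*)\nn\big)-u_*\cdot\nabla\widetilde w\big]\dd t=\rho\,\nn\cdot\dd\mathcal M.$$
Let $N_2=\int\chi_2\dd y'$ and $I(t)=N_2^{-1}\int w(V)\psi\dd y$. Using $\partial_t\psi=-c_*\partial_{y_1}\psi$, we find
\begin{equation}\label{I}
I(t)=I(0)+N_2^{-1}\int_0^t\!\!\int\big(\D\,\partial_{y_1}\psi+\widetilde w\,v\cdot\nabla_{y'}\psi\big)\dd y\dd t'+\mathcal R(t),
\end{equation}
where $\mathcal R(0)=0$ and
$$N_2\dd\mathcal R=\int\big(\widetilde wu+(p-p_*)\nn\big)\cdot(b^T-I)\nabla\psi\dd y\dd t+\int\psi\rho\,\nn\cdot\dd\mathcal M\dd y.$$
We have $|\widetilde wu|+|p-p_*|+\rho|u|\le C(1+\mathfrak e)$. Hence the drift of $\mathcal R$ is bounded by $C\delta^{1/4}\mathcal E$, and $\dd\langle\mathcal R\rangle\le C\delta\mathcal E^2\dd t$. From \eqref{energy} and the BDG inequality,
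\begin{equation}\label{R}
\p\Big(\sup_{t<\sigma}|\mathcal R(t)|>\iota/4\Big)\le C\delta^{1/4}.
\end{equation}

\textit{Step 3: The differential inequality.} In this step $C$ depends only on $P$ and $K$. We split
$$\partial_{y_1}\psi=\psi+e^z\chi_1'\chi_2.$$
The measure $N_2^{-1}\psi\dd y$ has total mass between $1$ and $8$. Lemma \ref{lem:convex} and Jensen's inequality therefore give
$$N_2^{-1}\int\D\psi\dd y\ge G(I/8).$$
Three terms in \eqref{I} remain.
\begin{itemize}
\item For $z\le0$ we have $\D e^z\chi_1'\chi_2\ge0$.
\item The region $1\le z\le2$ of the support of $\psi$ lies in $\Gamma$, and $V^\circ=V_*$ there. Hence $\D\le C\eta_1$, and this region contributes at least $-C\eta_1$.
\item The support of $\nabla_{y'}\psi$ lies in $\Gamma$, so $|V|\le K+1$ there. Since $N_2^{-1}\int|\nabla_{y'}\psi|\dd y\le C/R$, this term contributes at least $-C/R$.
\end{itemize}
Thus the $C^1$ function $\widetilde I=I-\mathcal R$ satisfies
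$$\widetilde I'\ge G(I/8)-C(\eta_1+R^{-1})\qquad\text{on }[0,\sigma).$$
At $t=0$ we replace $V(0)$ by $V^\circ$, and then $V^\circ$ by $P(y_1)$. This gives
$$\widetilde I(0)\ge\iota-C\big(\eta+e^{-L'}+(\Lambda T+3)R^{-1}\big).$$
We now fix $\eta_1$, $R$, $\eta$ and $L'$ so that Lemma \ref{lem:exterior} applies and
$$C(\eta_1+R^{-1})\le\tfrac12G(\iota/32),\qquad\widetilde I(0)\ge\iota/2.$$
Only $L'$ depends on the extension $V^\circ$.

Suppose that $\tau'>T$, $\sigma=T$ and $\sup_{t<T}|\mathcal R|\le\iota/4$. As long as $\widetilde I\ge\iota/2$, we have $I\ge\widetilde I/2$, and hence
$$\widetilde I'\ge\tfrac12G(\widetilde I/16)>0.$$
This inequality therefore holds on all of $[0,T)$. By \eqref{T}, $\widetilde I$ becomes infinite no later than $T-1$, which is absurd. Consequently \eqref{sigma} and \eqref{R} give $\p(\tau'>T)\le C_*\delta^{1/4}$.\qed

\section{Applications to singularity formation under transport noise}\label{sec:applications}

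\subsection{Notations, assumptions and main results}

In the three theorems below the domain is $\T^d$ and the data are smooth and deterministic. The first theorem needs no further hypothesis on the noise.

\begin{Theorem}\label{thm:any}
Let Assumption \ref{A} hold. Let $U_0$ be smooth, let $\mathcal O\subset\T^d$ be open and nonempty, and let $\e\in(0,1)$. There is $f\in C_c^\infty(\mathcal O)$ with $\|\nabla f\|_{L^\infty}\le\e$ such that
$$\p(\tau\le\e)\ge1-\e$$
for all smooth data in a $C^m$-neighborhood of $(r_0,u_0+\nabla f,s_0)$.
\end{Theorem}

\begin{Assumption}\label{B}
The Lie algebra generated by the $\xi_k$ contains in its $C^\infty$-closure all smooth divergence-free fields on $\T^d$ with mean zero.
\end{Assumption}

\begin{Remark}
Assumption \ref{B} holds as soon as the span of the $\xi_k$ contains the $2d(d-1)$ shears $e_j\cos x_i$ and $e_j\sin x_i$, $i\ne j$. This is the usual mode-generation argument, cf. \cite{AS}. Indeed,
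$$\big[a\,e^{{\rm i}\omega\cdot x},a'e^{{\rm i}\omega'\cdot x}\big]={\rm i}\big((a\cdot\omega')a'-(a'\cdot\omega)a\big)e^{{\rm i}(\omega+\omega')\cdot x}.$$
If $\omega,\omega'$ are linearly independent, the vectors on the right span $(\omega+\omega')^\perp$ as $a\perp\omega$ and $a'\perp\omega'$ vary. Every nonzero lattice point is reached from the $\pm e_i$ by such additions.
\end{Remark}

We call $U_0$ an \emph{equilibrium} if its pressure and velocity are constant and $\kappa u_0=0$. Its entropy is arbitrary.

\begin{Theorem}\label{thm:all}
Let Assumptions \ref{A} and \ref{B} hold, and let $U_0$ be smooth. If $U_0$ is an equilibrium, then $\tau=\infty$ almost surely. Otherwise
$$\p(\tau\le t)>0\qquad\text{for every }t>0.$$
\end{Theorem}

For the last result, fix a real Schwartz function $\varphi\not\equiv0$ on $\R^d$. For $\ell\in(0,1)$, let the noise consist of the fields
\begin{equation}\label{noise}
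\ell^{\frac{d+1}2}\varphi(\ell j)\,a\cos(j\cdot x),\qquad\ell^{\frac{d+1}2}\varphi(\ell j)\,a\sin(j\cdot x),
\end{equation}
where $j\in\Z^d\setminus\{0\}$ and $a$ runs through an orthonormal basis of $j^\perp$. This is a homogeneous noise with correlation length $\ell$ and diffusivity of order $\ell$. It vanishes in the limit, in the sense that $\sum_k\|\xi_k\|_{C^\alpha}^2=O(\ell^{1-2\alpha})\to0$ for $0\le\alpha<\frac12$.

\begin{Theorem}\label{thm:small}
Let $\kappa=1$, and let $U_0$ be smooth with $u_0\not\equiv0$. The lifespan $\tau_\ell$ for the noise \eqref{noise} satisfies
$$\tau_\ell/\ell\longrightarrow0\quad\text{in probability as }\ell\to0.$$
\end{Theorem}

\begin{Remark}
Theorems \ref{thm:all} and \ref{thm:small} apply to data whose deterministic evolution is global and smooth, such as steady shear flows. For these data the noise causes the singularity. There is no conflict with statements of the type proved in \cite{FL,FGL}. There the noise is chosen after the size of the data, its diffusivity does not vanish, and an event of small probability is discarded.
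\end{Remark}

\begin{Remark}
Like the argument of \cite{Sideris}, our proof shows that the $W^{1,\infty}$ norm becomes unbounded, but it does not show that the first singularity is a shock. We also do not decide whether $\tau<\infty$ almost surely in the second case of Theorem \ref{thm:all}.
\end{Remark}

Throughout this section, $\theta\in C_c^\infty((-1,0))$ is nonnegative and nonzero, with $|\theta'|\le\frac12$. It satisfies
\begin{equation}\label{theta}
\int\theta''(z)e^z\dd z=\int\theta(z)e^z\dd z>0.
\end{equation}
We put $\chi_R(y')=\chi(|y'|-R)$, where $\chi:\R\to[0,1]$ is a fixed smooth function equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. The derivatives of $\chi_R$ are bounded uniformly in $R\ge1$. For a diffeomorphism $\Psi$ we write
$$\Psi^*U=\big(r\circ\Psi,\ (D\Psi^T)^\kappa\,u\circ\Psi,\ s\circ\Psi\big).$$
Finally, $\mathcal G$ is the group of time-one maps of smooth, divergence-free, mean-zero fields on $\T^d$ that depend piecewise smoothly on time. A divergence-free field supported in a ball of radius $1$ has mean zero.

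\subsection{Arbitrary noise: Proof of Theorem \ref{thm:any}}

Take $x_*\in\mathcal O$, $V_*=U_0(x_*)$, any $\nn$, and $K=\|U_0\|_{L^\infty}+1$. Scale $\theta$ down so that $F(y)=\theta'(y_1)\chi_R(y')$ satisfies $|\nabla F|\le\e$ for all $R\ge1$. By \eqref{theta}, $P=V_*+(0,\theta''\nn,0)$ is a compressive wave. With $T,R,\eta$ from Theorem \ref{thm:main}, the map $V^\circ=V_*+(0,\nabla F,0)$ is a $(K,R,\eta)$-extension of $P$.

Let $f(x)=\delta F((x-x_*)/\delta)$. The datum $(r_0,u_0+\nabla f,s_0)$, evaluated at $x_*+\delta y$, converges to $V^\circ$ in $C^m(\B)$ as $\delta\to0$. Choose $\delta$ so small that this distance is below $\eta/2$, that ${\rm supp}f\subset\mathcal O$, and that $\delta T\le\e$ and $C_*\delta^{1/4}\le\e$. Then \eqref{close} holds in a $C^m$-neighborhood of this datum.\qed

\subsection{Non-degenerate noise: Proof of Theorem \ref{thm:all}}

\subsubsection{Steering by the noise}
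Here the period is again arbitrary. Let $h:[0,1]\to\ell^2$ be piecewise constant, let $X_t=\sum_kh_k(t)\xi_k$, and let $\Phi_t$ be the flow of $X_t$. Note that $\|X_t\|_{C^n}\le|h(t)|\,\Xi_n^{1/2}$. For $t_0\in(0,1)$, define a probability measure by
\begin{equation}\label{Girsanov}
\dd\Q=\mathcal Z\dd\p,\qquad\mathcal Z=\exp\Big(\frac1{t_0}\sum_k\int_0^{t_0}h_k(t/t_0)\dd W_k-\frac1{2t_0}\int_0^1|h|^2\dd t\Big).
\end{equation}

\begin{Lemma}\label{lem:steer}
Let $K,T,\eta,V^\circ,\B,C_*$ be as in Theorem \ref{thm:main}, and let $\delta\le1$. Suppose that $U_0$ is deterministic, $\|s_0\|_{L^\infty}\le K$, and
\begin{equation}\label{target}
\big\|\big((\Phi_1^{-1})^*U_0\big)(x_*+\delta\,\cdot)-V^\circ\big\|_{C^m(\B)}\le\eta/2.
\end{equation}
Then
$$\Q(\tau>t_0+\delta T)\le C_*\delta^{1/4}+o(1)\qquad\text{as }t_0\to0.$$
The term $o(1)$ is uniform in $x_*$ and in the period, as long as $\sup|h|$, each $\Xi_n$ and each $\|U_0\|_{C^n}$ stay bounded.
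\end{Lemma}

\begin{proof}
By Girsanov's theorem, the processes $\widetilde W_k(t)=t_0^{-1/2}\big(W_k(t_0t)-\int_0^th_k\big)$, $t\le1$, are independent Brownian motions under $\Q$. The flow $\widetilde\phi_t=\phi_{t_0t}$ solves
$$\dd\widetilde\phi_t=X_t(\widetilde\phi_t)\dd t+\sqrt{t_0}\sum_k\xi_k(\widetilde\phi_t)\circ\dd\widetilde W_k.$$
Put $\widetilde V(t)=U(t_0t)\circ\widetilde\phi_t$ and $\bar V(t)=(r_0,(D\Phi_t^{-T})^\kappa u_0,s_0)$. Then
$$\partial_t\bar V=(M_X\circ\Phi)\bar V,\qquad\bar V(1)\circ\Phi_1^{-1}=(\Phi_1^{-1})^*U_0.$$
By \eqref{V}, the difference $Y=\widetilde V-\bar V$ satisfies $Y(0)=0$ and
\begin{align*}
\dd Y+t_0\sum_jB_j\partial_jY\dd t={}&\Big[(M_X\circ\widetilde\phi)Y+(M_X\circ\widetilde\phi-M_X\circ\Phi)\bar V+t_0Z_0\widetilde V-t_0\sum_jB_j\partial_j\bar V\Big]\dd t\\
&+\sqrt{t_0}\sum_kZ_k\widetilde V\dd\widetilde W_k.
\end{align*}

Let $n=m+d$. Take balls $\Omega_t$ shrinking with speed $\lambda=1$ such that $\Omega_1$ contains the unit neighborhood of $\Phi_1^{-1}(x_*+\B)$. Their radii can be bounded uniformly. Stop when $\|\widetilde\phi_t-\Phi_t\|_{C^{n+1}(\Omega_0)}$ reaches $t_0^{1/4}$, or when $\|Y\|_{H^n(\Omega_t)}$ reaches $1$. By Lemma \ref{lem:flow}, the first alternative has probability $O(t_0^{1/4})$.

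For small $t_0$, Lemma \ref{lem:cone} applies with $S=S(\widetilde V)$ and $\e=Ct_0^{1/4}$. Hence on $\{\tau>t_0\}$, outside an event of $\Q$-probability $O(t_0^{1/8})$, no stopping occurs and $\|Y(1)\|_{H^n(\Omega_1)}^2\le t_0^{1/8}$. Since $U(t_0)=\widetilde V(1)\circ\widetilde\phi_1^{-1}$, Sobolev embedding and the inverse function theorem then give, for small $t_0$,
\begin{equation}\label{hit}
\|U(t_0)-(\Phi_1^{-1})^*U_0\|_{C^m(x_*+\B)}\le\eta/2.
\end{equation}

Let $\mathcal A\in\mathcal F_{t_0}$ be the event that $\tau>t_0$ and \eqref{hit} holds. We have shown that $\Q(\{\tau>t_0\}\setminus\mathcal A)=o(1)$. If $\Q(\mathcal A)>0$, then $U(t_0+\cdot)$ is a maximal solution under $\Q(\cdot\,|\mathcal A)$, driven by the Brownian motions $W_k(t_0+\cdot)-W_k(t_0)$. Its datum satisfies \eqref{close}, and Theorem \ref{thm:main} finishes the proof.
\end{proof}

\subsubsection{Rearranging the datum into a compressive wave}

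\begin{Lemma}\label{lem:rearrange}
Suppose that $U_0$ is not an equilibrium. Then there are $x_*$, a compressive wave $P$, a number $K\ge\|U_0\|_{L^\infty}$ and an extension $V^\circ$ as in Theorem \ref{thm:main} such that, for all small $\delta$, some $\Psi\in\mathcal G$ satisfies
$$\|(\Psi^*U_0)(x_*+\delta\,\cdot)-V^\circ\|_{C^m(\B)}\le\eta/4.$$
\end{Lemma}

\begin{proof}
In both cases below, $V_*=U_0(x_*)$.

\textit{Case 1: $\kappa=1$ and $u_0\not\equiv0$.} Choose $x_*$ with $u_*\ne0$, and orthonormal coordinates in which $\nn=e_1$ and $u_*=|u_*|e_2$. Put
$$H(y)=\theta(y_1)\chi_R(y'),\qquad X^\circ=-\partial_2H\,e_1+\partial_1H\,e_2.$$
The field $X^\circ$ is divergence-free and supported in the cylinder $\mathcal C$ with $L=1$. Let $\Upsilon$ be its time-one map, and let $V^\circ=\Upsilon^*V_*$.

Since $|\theta'|\le\frac12$, we have $\Upsilon(y)=y+\theta'(y_1)e_2$ for $|y'|\le R$. There $V^\circ$ equals $P(y_1)$, where
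$$P=V_*+(0,|u_*|\theta''e_1,0).$$
This is a compressive wave by \eqref{theta}. The norm $\|X^\circ\|_{C^1}$ is bounded independently of $R$, and hence so is $V^\circ$. We may therefore fix $K$ first and then take $R,\eta$ from Theorem \ref{thm:main}. Outside $\mathcal C$ we have $V^\circ=V_*$, so $V^\circ$ is a $(K,R,\eta)$-extension.

For small $\delta$, the formula $\Psi(x_*+\delta y)=x_*+\delta\Upsilon(y)$ defines an element of $\mathcal G$. Moreover, $(\Psi^*U_0)(x_*+\delta\,\cdot)\to V^\circ$ in $C^m(\B)$ as $\delta\to0$.

\textit{Case 2: $\kappa=0$, or $\kappa=1$ and $u_0\equiv0$.} Now $\Psi^*U_0=U_0\circ\Psi$, and $(r_0,u_0)$ is not constant. Choose $x_*$ and a unit vector $\ee$ with $\partial_\ee(r_0,u_0)(x_*)\ne0$ and $\partial_\ee r_0(x_*)\ge0$. Let $\nn$ point in the direction of $\partial_\ee u_0(x_*)$ if this vector is nonzero, and let it be arbitrary otherwise.

The differential of \eqref{w} at $V_*$ is $\rho_*(\nn\cdot\dd u+c_*\dd r)$. Hence there is $a\in(0,\frac12]$ such that $w(U_0(x_*+a'\ee))>0$ for $0<a'\le a$. Let $\Sigma$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Then
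$$P(z)=U_0\big(x_*+a\Sigma(z)\ee\big)$$
is a compressive wave. Take $K=\|U_0\|_{L^\infty}$ and $R,\eta$ from Theorem \ref{thm:main}, and set
$$\Sigma_L(y)=\chi_R(y')\Sigma(y_1)+\big(1-\chi_R(y')\big)\Sigma(y_1/L),\qquad V^\circ=U_0\big(x_*+a\Sigma_L\,\ee\big).$$
Outside $\mathcal C$, all derivatives of $\Sigma_L$ are $O(1/L)$. Thus $V^\circ$ is a $(K,R,\eta)$-extension for large $L$.

Since $\partial_{y_1}\Sigma_L\le0$, Lemma \ref{lem:squeeze} applies. For all small $\delta$ it provides $\Psi\in\mathcal G$ such that $\Psi(x_*+\delta\,\cdot)$ is as close as we wish to $x_*+a\Sigma_L\ee$ in $C^m(\B)$. Composing with $U_0$ proves the claim.
\end{proof}

\subsubsection{Concluding the proof of Theorem \ref{thm:all}}
Let $U_0$ be an equilibrium. Keep $r$ and $u$ constant, and transport $s_0$ by the stochastic flow of $u_0\dd t+\sum_k\xi_k\circ\dd W_k$. This gives a global smooth solution, so $\tau=\infty$ by uniqueness.

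Now let $U_0$ be any other datum, and let $t>0$. Apply Lemma \ref{lem:rearrange} with $\delta$ so small that $\delta T\le t/2$ and $C_*\delta^{1/4}\le\frac14$. By Lemma \ref{lem:Trotter}, there is a control $h$ whose time-one map $\Phi_1$ is so close to $\Psi^{-1}$ that \eqref{target} holds. For small $t_0\le t/2$, Lemma \ref{lem:steer} gives $\Q(\tau\le t)\ge\frac12$. Since $\Q\ll\p$, we obtain $\p(\tau\le t)>0$.\qed

\subsection{Weak small-scale noise: Proof of Theorem \ref{thm:small}}

We steer the solution near many different points and average the Girsanov densities. The second moment bound for such mixtures is a standard device in hypothesis testing \cite{IS}.

\textit{Step 1: Rescaling.} The process $U(\ell t,\ell y)$ has period $2\pi/\ell$, datum $U_0(\ell\,\cdot)$ and lifespan $\tau_\ell/\ell$. It solves \eqref{Ito} with the Brownian motions $\ell^{-1/2}W_k(\ell t)$ and the fields
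\begin{equation}\label{rescaled}
\ell^{d/2}\varphi(\omega)\,a\cos(\omega\cdot y),\qquad\ell^{d/2}\varphi(\omega)\,a\sin(\omega\cdot y),\qquad\omega\in\ell\Z^d\setminus\{0\}.
\end{equation}
Each $\Xi_n$ and each $C^n$ norm of the datum is now bounded uniformly in $\ell$. Take $x_*,V_*,X^\circ,V^\circ$ from Case 1 of Lemma \ref{lem:rearrange}. The corresponding constant $C_*$ does not depend on $\ell$. Given $\e\in(0,1)$, fix $\delta$ with $\delta T\le\e$ and $C_*\delta^{1/4}\le\e$.

The flow $\Phi$ of $X^\delta=-\delta X^\circ(\cdot/\delta)$ satisfies $((\Phi_1^{-1})^*V_*)(\delta\,\cdot)=V^\circ$. By continuous dependence for ODEs, there are a closed ball $\B'$ and $\e'>0$ such that \eqref{target} holds at a base point $y_0$ for every autonomous field $X$ and every datum $\widehat U_0$ with
\begin{equation}\label{tolerance}
\|X(y_0+\cdot)-X^\delta\|_{C^{m+2}(\B')}<\e',\qquad\|\widehat U_0(y_0+\cdot)-V_*\|_{C^m(\B')}<\e'.
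\end{equation}

\textit{Step 2: The controls.} Let $\mathcal U=\{\varphi\ne0\}\setminus\{0\}$, and consider the fields
$$X_g(y)={\rm Re}\int\varphi(\omega)g(\omega)e^{{\rm i}\omega\cdot y}\dd\omega,\qquad g\in C_c^\infty(\mathcal U;\mathbb C^d),\quad\omega\cdot g(\omega)=0.$$
We claim that $X^\delta$ lies in their closure in $C^{m+2}(\B')$. A functional annihilating all $X_g$ defines a compactly supported vector-valued distribution $\mathcal T$. The vector $\langle\mathcal T,e^{{\rm i}\omega\cdot y}\rangle$ is parallel to $\omega$ on $\mathcal U$, and by analyticity for all $\omega\ne0$. The Fourier transform of $X^\delta$ is orthogonal to $\omega$. Thus $\langle\mathcal T,X^\delta\rangle=0$, and the claim follows from the Hahn--Banach theorem.

Fix $g$ with $\|X_g-X^\delta\|_{C^{m+2}(\B')}<\e'$. Given $N$, choose distinct points $x_1,\dots,x_N\in\T^d$ so close to $x_*$ that $|U_0(x_i)-V_*|<\e'$, and put $y_i=x_i/\ell$. Let $h^i\in\ell^2$ be the constant control that gives the two fields in \eqref{rescaled} the coefficients ${\rm Re}\,z$ and $-{\rm Im}\,z$, where
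$$z=\ell^{d/2}\big(a\cdot g(\omega)\big)e^{-{\rm i}\omega\cdot y_i}.$$
The resulting field is
$${\rm Re}\sum_{\omega\in\ell\Z^d}\ell^d\varphi(\omega)g(\omega)e^{{\rm i}\omega\cdot(y-y_i)},$$
which is a Riemann sum for $X_g(y-y_i)$. Hence \eqref{tolerance} holds at every $y_i$ once $\ell$ is small. By Poisson summation,
\begin{equation}\label{orth}
h^i\cdot h^{i'}=\ell^d\sum_{j\in\Z^d}|g(\ell j)|^2\cos\big(j\cdot(x_i-x_{i'})\big)\ \xrightarrow{\ \ell\to0\ }\ \begin{cases}\|g\|_{L^2}^2,&i=i',\\0,&i\ne i'.\end{cases}
\end{equation}

\textit{Step 3: Averaging.} Let $\mathcal Z_i$ and $\Q_i$ be given by \eqref{Girsanov} for the control $h^i$. By the uniformity in Lemma \ref{lem:steer}, there is $t_0\le\e$, independent of $N$ and $\ell$, such that the event $\mathcal S=\{\tau_\ell/\ell>2\e\}$ satisfies $\Q_i(\mathcal S)\le2\e$ for all $i$ and all small $\ell$. Since $\E\mathcal Z_i\mathcal Z_{i'}=\exp(h^i\cdot h^{i'}/t_0)$, we get
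$$\p(\mathcal S)\le\frac1N\sum_i\Q_i(\mathcal S)+\E\Big|1-\frac1N\sum_i\mathcal Z_i\Big|\le2\e+\frac1N\Big(\sum_{i,i'}\big(e^{h^i\cdot h^{i'}/t_0}-1\big)\Big)^{1/2}.$$
By \eqref{orth},
$$\limsup_{\ell\to0}\p(\tau_\ell>2\e\ell)\le2\e+N^{-1/2}\exp\big(\|g\|_{L^2}^2/(2t_0)\big).$$
Let $N\to\infty$. As $\e$ was arbitrary, the theorem follows.\qed

\appendix
\section{Auxiliary results}

The first two lemmas are standard, and we recall their proofs briefly. For the first, cf. \cite[Chapters 4 and 5]{Kunita}.

\begin{Lemma}\label{lem:flow}
Let Assumption \ref{A} hold. Let $X_t$, $t\in[0,1]$, be a vector field that is piecewise constant in time and bounded in every $C^j$. For $\e\in[0,1]$, let $\phi^\e$ be the flow of $X_t\dd t+\sqrt\e\sum_k\xi_k\circ\dd W_k$. Then, for every ball $B$ and every $n$,
$$\E\sup_{t\le1}\|\phi_t^\e-\phi_t^0\|_{C^n(B)}\le C\sqrt\e.$$
The constant depends only on $n$, the radius of $B$, $\Xi$ and the bounds for $X$.
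\end{Lemma}

\begin{proof}
For $|\alpha|\ge1$, the derivative $\partial^\alpha\phi^\e$ solves a linear SDE with bounded coefficients and with a source that is polynomial in lower derivatives. The BDG inequality, Gr\"onwall's lemma and induction on $|\alpha|$ bound all its moments uniformly in $x$ and $\e$. Applied to the differences, the same argument gives
$$\sup_x\E\sup_{t\le1}|\partial^\alpha(\phi_t^\e-\phi_t^0)(x)|^l\le C\e^{l/2}\qquad\text{for all }|\alpha|\ge0,\ l\ge2.$$
Now integrate over $B$ and use Sobolev embedding.
\end{proof}

\begin{Lemma}\label{lem:Trotter}
Under Assumption \ref{B}, every element of $\mathcal G$ is a $C^\infty$-limit of finite compositions of maps $\exp(t\xi_k)$, $t\in\R$. In particular, it is a limit of time-one maps of piecewise constant controls.
\end{Lemma}

\begin{proof}
Let $\mathcal H$ be the closed group of diffeomorphisms generated by these maps. Let $\mathfrak h$ be the closed set of fields $X$ with $\exp(tX)\in\mathcal H$ for all $t$.

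Suppose that $g_t\in\mathcal H$ and $g_t=\id+tX+o(t)$ in every $C^n$ as $t\downarrow0$. The iterates $(g_{t/j})^j$ form a consistent one-step scheme, so they converge uniformly to $\exp(tX)$. They are bounded in every $C^n$ by the chain rule. They therefore converge in $C^\infty$, and $X\in\mathfrak h$.

Apply this to $\exp(tX)\circ\exp(tY)$ and to the group commutator of $\exp(\sqrt tX)$ and $\exp(\sqrt tY)$, where $X,Y\in\mathfrak h$. It follows that $\mathfrak h$ is a Lie algebra, so it contains all mean-zero divergence-free fields. Flows of time-dependent fields are approximated by freezing the field on short time intervals.
\end{proof}

The last lemma maps a small ball onto a thin neighborhood of a segment in a prescribed way.

\begin{Lemma}\label{lem:squeeze}
Let $\vartheta\in C^\infty(\R^d;[0,1])$ satisfy $\partial_{y_1}\vartheta\le0$. Let $|\ee|=1$, $0<a\le\frac12$, $x_*\in\T^d$ and $\e>0$, and let $\B$ be a closed ball centered at $0$. For all small $\delta$ there is $\Psi\in\mathcal G$ with
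$$\|\Psi(x_*+\delta\,\cdot)-x_*-a\vartheta\ee\|_{C^m(\B)}\le\e.$$
\end{Lemma}

\begin{proof}
Take $x_*=0$, and use orthonormal coordinates with $\nn=e_1$. For small $\e'>0$, the map $H(y)=(\e'y_1-a\vartheta(y),y')$ is a diffeomorphism of $\R^d$ with positive Jacobian. Put
$$N(z)=\Big(z_1,\ \int_0^{z_2}\det D(H^{-1})(z_1,t,z_3,\dots,z_d)\dd t,\ z_3,\dots,z_d\Big).$$
Then $F=N\circ H=(F_1,F')$ is injective, $\det DF=1$, and $F_1=\e'y_1-a\vartheta$.

We build a piecewise smooth path $E_t$ of volume-preserving embeddings of $2\delta\B$, starting at the inclusion.
\begin{enumerate}
\item Join the identity to $F$, first by a path in $SL_d(\R)$ ending at $DF(0)$, and then by the maps $t^{-1}(F(ty)-F(0))+tF(0)$, $0<t\le1$. Conjugate this path by the dilation $y\mapsto\delta y$.
\item Compose on the left with $\diag(\lambda,\lambda^{-1/(d-1)},\dots,\lambda^{-1/(d-1)})$, where $1\le\lambda\le1/\delta$.
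\item Compose on the left with a path of rotations from $I$ to some $O\in SO(d)$ with $Oe_1=-\ee$.
\end{enumerate}
The final map sends $\delta y$ to $O\big(F_1(y),\delta^{d/(d-1)}F'(y)\big)$. As $\delta\to0$, this converges in $C^m(\B)$ to $(a\vartheta-\e'y_1)\ee$. If first $\e'$ and then $\delta$ are small, the required estimate holds for the final map, and all images $E_t(2\delta\B)$ lie in the open unit ball.

It remains to extend $E_t|_{\delta\B}$. The velocity $Y_t=\partial_tE_t\circ E_t^{-1}$ is divergence-free. Hence $E_t^*(i_{Y_t}{\rm vol})$ is a closed $(d-1)$-form on $2\delta\B$. By the Poincar\'e lemma it equals $\dd\alpha_t$, with $\alpha_t$ piecewise smooth in $t$. Multiply $\alpha_t$ by a cut-off that equals $1$ near $\delta\B$ and is supported in the interior of $2\delta\B$. Push the result forward by $E_t$ and take the exterior derivative. This defines a smooth divergence-free field that is supported in the unit ball and equals $Y_t$ on $E_t(\delta\B)$. The final map of its flow is the required $\Psi$.
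\end{proof}

\end{document}
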